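\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A Single-Letter Criterion for Analyticity of Entropy Rate of Hidden Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a finite-state Markov chain with positive transition probabilities, observed through an arbitrary memoryless channel. We prove that the entropy rate of the output is jointly analytic in the chain and the channel parameters if and only if the entropy of one output symbol is jointly analytic in the input distribution and the channel parameters. As an application, we find all points of analyticity of every analytic family of scalar Gaussian channels. We also characterize the channels for which analyticity persists for all functions of irreducible chains, with zero transition probabilities allowed. Cauchy channels have this property and nontrivial Gaussian channels do not.
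\end{abstract}

\section{Main Results and Related Work}

The entropy rate of a hidden Markov chain rarely has a closed form, and much of what is known about it comes from expansions in the parameters of the model. One would therefore like to know at which parameter values it is analytic. Han and Marcus gave sufficient conditions, first for finite output alphabets~\cite{hm06} and then for continuous ones~\cite{hm12,hm15}. This paper gives conditions that are both necessary and sufficient.

Let $\mathcal{Y}=\{1,\dots,l\}$, $l\ge2$, be the input alphabet, and let the output alphabet $(\mathcal{Z},dz)$ be any $\sigma$-finite measure space. The channel has a parameter $\theta$ in an open subset $\Omega$ of a Euclidean space, and on input $j$ its output has density $q_j^\theta(z)$. Our only standing assumption is
$$
\int q_j^\theta\,|\log q_j^\theta|\,dz<\infty\qquad\text{for all } j,\theta .
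$$
The densities may vanish, and nothing is assumed about their dependence on $\theta$. The input is a stationary Markov chain $Y$ with transition matrix $\Pi$ and stationary vector $\pi$. The output is $Z$, and its entropy rate is
$$
H(\Pi,\theta)=\lim_{n\to\infty}\frac1nH(Z_1^n).
$$
We take the entries of $\Pi$ as its parameters; other analytic parameterizations follow by composition. The entropy of one output symbol under the input distribution $p$ is
\begin{equation}\label{h}
h(p,\theta)=-\int\Big(\sum_jp_jq_j^\theta\Big)\log\Big(\sum_jp_jq_j^\theta\Big)dz .
\end{equation}

Let $W$ be the simplex of probability vectors in $\R^l$, and put
$$
S^\theta=\sum_jq_j^\theta,\qquad u^\theta=(q_1^\theta,\dots,q_l^\theta)/S^\theta\in W,\qquad b_j(\theta)=-\int q_j^\theta\log S^\theta\,dz .
$$
The $b_j$ are finite, since $q_j\log S=q_j\log q_j-Su_j\log u_j$. Let $\nu_\theta$ be the image of the measure $S^\theta dz$ under $u^\theta$. This is Blackwell's standard measure of the channel~\cite{bl51}. It has mass $l$, and $\int u_j\,d\nu_\theta=1$ for each $j$.

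We write $\C_a(r)$ for the open complex polydisc with real center $a$ and radius $r$. A function of real variables \emph{extends} to $\C_a(r)$ if it agrees, at the real points, with a holomorphic function on $\C_a(r)$. Such an extension is unique. For a fixed $\theta_0\in\Omega$, consider the following moment condition.

\begin{enumerate}
\item[(M)] There are $r,C>0$ such that, for every multi-index $\alpha$, the function $\theta\mapsto\int u^\alpha d\nu_\theta(u)$ extends to $\C_{\theta_0}(r)$ with modulus at most $C^{|\alpha|+1}$.
\end{enumerate}

Our first theorem says that memory in a strictly positive input chain neither creates nor removes singularities.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $H$ is analytic around $(\Pi,\theta_0)$ for every strictly positive $\Pi$.
\item[(b)] $H$ is analytic around $(\Pi,\theta_0)$ for some strictly positive $\Pi$.
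\item[(c)] The set of strictly positive $\Pi$ for which $\theta\mapsto H(\Pi,\theta)$ is analytic around $\theta_0$ is not meager.
\item[(d)] $h$ is analytic around $(p,\theta_0)$ for some strictly positive probability vector $p$.
\item[(e)] Condition (M) holds, and $b_1,\dots,b_l$ are analytic around $\theta_0$.
\end{enumerate}
\end{thm}

We call $\theta_0$ \emph{regular} when these conditions hold. For a channel that does not depend on $\theta$, (e) is automatic. So analyticity in $\Pi$ alone~\cite[Theorem 1.1]{hm12} holds without positivity or continuity of the densities. For densities that are analytic in $\theta$, there is a simple sufficient condition.

\begin{cor}\label{cor}
Suppose that there are $r,C>0$ such that each $q_j^\theta(z)$ extends to $\C_{\theta_0}(r)$, that $S^\theta(z)\neq0$ and $|q_j^\theta(z)|\le C|S^\theta(z)|$ there, and that
$$
\int\sup_{\theta\in\C_{\theta_0}(r)}|S^\theta(z)|\,\big(1+|\log S^\theta(z)|\big)\,dz<\infty .
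$$
Then $\theta_0$ is regular.
\end{cor}

This corollary contains the three main theorems of~\cite{hm12}. Under Theorem 1.2 or 1.3 of that paper, the ratios $q_j^\theta/q_I^\theta$ to a reference input $I$ are bounded at $\theta_0$ and equicontinuous in $\theta$. Hence $S^\theta/q_I^\theta$ stays in a compact subset of the right half-plane. Under its Theorem 1.4, each $q_j^\theta/q_j^{\theta_0}$ stays close to $1$. In all three cases our integral is finite by the integrability conditions imposed there.

Theorem~\ref{main} also applies when the densities are not analytic in $\theta$. Take the Laplace channel $q_j(z)=\frac12e^{-|z-\mu_j|}$, parameterized by distinct means $\mu_j$, and cut the line at these means. On the two half-lines the integrals in (e) are elementary. On each bounded piece, after an affine change of variable to $[0,1]$, the densities are positive and analytic in the means. So (e) holds.

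Our second theorem settles the Gaussian case. Let $q_j^\theta$ be the normal density on $\R$ with mean $\mu_j(\theta)$ and standard deviation $\sigma_j(\theta)>0$, both analytic in $\theta$. Let $J$ be the set of $j$ maximizing $\sigma_j(\theta_0)$. Let $J_+$ and $J_-$ be the sets of those $j\in J$ that maximize and minimize $\mu_j(\theta_0)$ over $J$.

\begin{thm}\label{Gauss}
The point $\theta_0$ is regular if and only if, identically near $\theta_0$,
\begin{enumerate}
\item[(i)] $\sigma_j=\sigma_k$ for all $j,k\in J$, and
\item[(ii)] $\mu_j=\mu_k$ whenever $j,k\in J_+$ or $j,k\in J_-$.
\end{enumerate}
\end{thm}

Thus, if all means and variances are free, $H$ is analytic exactly when the largest variance is attained only once. The ``if'' part of this statement is in~\cite{hm12}, together with a singular example for a uniform i.i.d.\ binary input. If the means are free and there is one common variance, $H$ is analytic exactly when the largest and the smallest mean are each attained only once.

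Our last theorem concerns zero transition probabilities, a case raised and left open in~\cite{hm12}. Let $Y$ now be an irreducible chain on any finite set $\mathcal{X}$. Given a labeling $\chi:\mathcal{X}\to\mathcal{Y}$, the channel input is $\chi(Y_n)$. Analyticity around $\Pi_0$ refers to the stochastic matrices with the same zero entries as $\Pi_0$.

\begin{thm}\label{zeros}
The entropy rate is analytic around $(\Pi_0,\theta_0)$ for every irreducible $\Pi_0$ and every labeling if and only if $\theta_0$ is regular and there is a constant $L$ such that
\begin{equation}\label{comp}
q_i^\theta\le Lq_j^\theta\quad\text{a.e., for all $i,j$ and all $\theta$ near $\theta_0$.}
\end{equation}
Moreover, there is an analytic curve $\Pi^s$ of primitive $4\times4$ matrices, with a fixed zero pattern and a labeling by $\{1,2\}$, with the following property. For any fixed channel in which no bound $q_1\le Lq_2$ holds a.e., the entropy rate is not analytic in $s$ at $s=0$.
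\end{thm}

So for Cauchy channels, and for the Laplace channel above, strict positivity can be replaced by irreducibility. For Gaussian channels it cannot, since one of the two ratios of two distinct normal densities is unbounded. In particular, \cite[Theorem 1.1]{hm12} fails for primitive matrices. Our four-state chain has states that share a label. For inputs supported on a mixing finite-type constraint, Han and Marcus~\cite{hm11} proved smoothness in $\Pi$ for Gaussian channels. We do not decide whether analyticity holds in that narrower setting.

The closest later work that we know is by Tadi\'c and Doucet~\cite{td19}. They prove analyticity for general hidden state spaces, which we do not treat, under a one-step mixing assumption and bounds on complex extensions of the densities. Corollary~\ref{cor}, from which we derive the easy half of Theorem~\ref{Gauss}, is in substance the finite-state case of their result. To our knowledge, the three characterizations above are new.

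Section~\ref{idea} explains the method and provides the tools from complex analysis. Sections~\ref{s3}, \ref{s4} and~\ref{s5} prove Theorems~\ref{main}, \ref{Gauss} and~\ref{zeros}.

\section{The Main Idea of the Proofs}\label{idea}

The proofs in~\cite{hm12,td19} complexify the densities and show that the complexified filter forgets its initial condition. We complexify the measure $\nu_\theta$ instead, and use forgetting only for real parameters. The scheme is as follows.
\begin{enumerate}
\item[(I)] Apart from a term linear in the $b_j$, the entropy $H(Z_1^n)$ is the integral against $\nu_\theta^{\otimes n}$ of an analytic function that does not involve $\theta$.
\item[(II)] Under (M), these integrals extend to a polydisc independent of $n$, where they grow at most exponentially.
\item[(III)] Their second differences in $n$ decay exponentially at real points. The two-constants theorem then gives exponential decay on a smaller polydisc.
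\item[(IV)] Conversely, analyticity spreads from one positive $\Pi$ to all of them. At i.i.d.\ inputs the Taylor coefficients of $H$ give the moments in (M).
\end{enumerate}

The first lemma is a form of the two-constants theorem.

\begin{lem}\label{two}
\begin{enumerate}
\item Let $f$ be holomorphic on $\C_a(r)$, with $|f|\le B$ there and $|f|\le A\le B$ at the real points. Then for $0<\eta\le1$, we have $|f|\le A^{1-\eta}B^\eta$ on $\C_a(\eta r/4)$.
\item Given $r,A,C>0$ and $0<\rho<\rho'$, there are $r',A'>0$ such that the following holds for every $n\ge0$. If $f$ is holomorphic on $\C_a(r)$, with $|f|\le C^{n+1}$ there and $|f|\le A\rho^n$ at the real points, then $|f|\le A'\rho'^n$ on $\C_a(r')$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $x+iy\in\C_a(\eta r/4)$ with $x,y$ real. The function $g(\zeta)=f(x+2\zeta y/\eta)$ is holomorphic on the closed unit disc. It is bounded by $B$ there and by $A$ on $[-1,1]$. In the upper half-disc, the harmonic measure of the semicircle at $i\eta/2$ is $\frac4\pi\arctan\frac\eta2\le\eta$. Since $\log|g|$ is subharmonic, $|f(x+iy)|=|g(i\eta/2)|\le A^{1-\eta}B^\eta$.

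2. Enlarge $C$ so that $C\ge\max(A,\rho)$, and apply Part 1 with $\eta$ so small that $\rho^{1-\eta}C^\eta\le\rho'$.
\end{proof}

The next lemma is used in step (IV). Its proof follows the classical arguments on separate analyticity, due to Bernstein and Siciak~\cite{si69}.

\begin{lem}\label{spread}
Let $X\subset\R^d$ be open and connected, and let $F:X\times\Omega\to\R$. Suppose that for each $x\in X$ there are $\delta,B>0$ such that, for all $\theta\in\Omega$, $F(\cdot,\theta)$ extends to $\C_x(\delta)$ with modulus at most $B$. If $F(x,\cdot)$ is analytic around $\theta_0$ for a nonmeager set of $x$, then $F$ is analytic around $(x,\theta_0)$ for every $x\in X$.
\end{lem}

\begin{proof}
Let $X'$ be the open set of $x$ such that $F$ is analytic around $(x,\theta_0)$. We show that $X'$ is nonempty and closed in $X$.

Let $E_N$ be the set of $x$ for which $F(x,\cdot)$ extends to $\C_{\theta_0}(1/N)$ with modulus at most $N$. By Montel's theorem and the continuity of $F$ in $x$, the set $E_N$ is closed and the extension depends continuously on $x\in E_N$. By hypothesis, some $E_N$ contains a cube. After shrinking the cube and rescaling $x$, we may assume that it is $[-1,1]^d$ and that every $F(\cdot,\theta)$ extends to $\C_0(2)$ with modulus at most $B$.

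Expand $F(x,\theta)=\sum_\alpha c_\alpha(\theta)T_\alpha(x)$ in products of Chebyshev polynomials. For real $\theta$ we have $|c_\alpha|\le2^dB\,3^{-|\alpha|}$. The integral formula for $c_\alpha$ extends it to $\C_{\theta_0}(1/N)$ with modulus at most $2^dN$. By Lemma~\ref{two}, $|c_\alpha|\le A'2^{-|\alpha|}$ on a smaller polydisc independent of $\alpha$. As $|T_\alpha(x)|\le(3/2)^{|\alpha|}$ on a complex neighborhood of the cube, the series converges uniformly near $(0,\theta_0)$. So $X'\neq\emptyset$.

Now let $x\in X$ be in the closure of $X'$, and take $\delta,B$ for this $x$. Choose $x_1\in X'\cap\C_x(\delta/8)$, and let $c_\alpha(\theta)$ now denote the Taylor coefficients of $F(\cdot,\theta)$ at $x_1$. For real $\theta$ we have $|c_\alpha|\le B(2/\delta)^{|\alpha|}$. Since $x_1\in X'$, the $c_\alpha$ extend to a common polydisc with modulus at most $C^{|\alpha|+1}$. By Lemma~\ref{two}, $|c_\alpha|\le A'(4/\delta)^{|\alpha|}$ on some $\C_{\theta_0}(r')$. The Taylor series therefore converges locally uniformly on $\C_{x_1}(\delta/4)\times\C_{\theta_0}(r')$, and $x\in X'$.
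\end{proof}

We also use the Bernstein--Walsh--Siciak theorem in its uniform version, due to Ple\'sniak; see~\cite{pi12}. It holds for polynomially convex compact sets, and so for all compact subsets of $\R^d$.

\begin{thm}\label{BWS}
Let $K\subset\R^d$ be compact and let $U\subset\C^d$ be an open neighborhood of $K$. There are $C>0$ and $0<\rho<1$ such that, for every holomorphic $\varphi$ on $U$ with $|\varphi|\le1$ and every $k\ge0$, some polynomial $Q_k$ of degree at most $k$ satisfies $\sup_K|\varphi-Q_k|\le C\rho^k$.
\end{thm}

Below, the hyperplane containing $W$ is identified with $\R^{l-1}$. Interiors of subsets of $W$ are taken in $\R^{l-1}$, and their complex neighborhoods in $\C^{l-1}$.

\section{Proof of Theorem~\ref{main}}\label{s3}

The first lemma passes from moments to analytic test functions. It applies to any family of positive measures, not only to standard measures.

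\begin{lem}\label{tensor}
Let $K\subset W$ be compact with nonempty interior, and let $U$ be a complex neighborhood of $K$. For $\theta$ near $\theta_0$, let $\nu_\theta$ be positive measures on $K$, of mass at most $l$, satisfying (M). Then there are $r,C>0$ with the following property. For every $n\ge1$, every open $V\subset\C^d$ and every holomorphic $\varphi$ on $V\times U^n$ with $|\varphi|\le1$, there is a holomorphic function on $V\times\C_{\theta_0}(r)$, bounded by $C^n$, that equals $\int\varphi(x,\cdot)\,d\nu_\theta^{\otimes n}$ for real $\theta$.
\end{lem}

\begin{proof}
First let $n=1$ and let $\varphi$ be independent of $x$. Since $K$ contains a cube, the moduli of the coefficients of a polynomial $Q$ of degree at most $k$ sum to at most $C_1^{k+1}\sup_K|Q|$. By (M), $\int Q\,d\nu_\theta$ therefore extends to a fixed polydisc with modulus at most $C_2^{k+1}\sup_K|Q|$.

Take $Q_k$ from Theorem~\ref{BWS}, put $Q_{-1}=0$, and let $f_k(\theta)=\int(Q_k-Q_{k-1})\,d\nu_\theta$. Then $|f_k|\le C_3^{k+1}$ on the polydisc, and $|f_k|\le C_3\rho^k$ at its real points. By Lemma~\ref{two}, $\sum_kf_k$ converges uniformly on some $\C_{\theta_0}(r)$ to a function $\Lambda_\theta\varphi$ bounded by $C$, where $r$ and $C$ do not depend on $\varphi$. For real $\theta$ it equals $\int\varphi\,d\nu_\theta$. By uniqueness of extensions, $\Lambda_\theta$ is linear. It is thus a functional of norm at most $C$ on the Banach space of bounded holomorphic functions on $U$.

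If $\varphi$ also depends on $x\in V$, then $x\mapsto\varphi(x,\cdot)$ is a holomorphic map into this Banach space, by Cauchy's estimates. So $\Lambda_\theta\varphi(x,\cdot)$ is bounded and separately holomorphic in $x$ and $\theta$, hence holomorphic. For general $n$, apply $\Lambda_{\theta_1},\dots,\Lambda_{\theta_n}$ to the $n$ variables in turn, and then set $\theta_1=\dots=\theta_n=\theta$.
\end{proof}

The next lemma carries out steps (II) and (III), in a form that will also serve for Theorem~\ref{zeros}. Here $\one$ is the column vector of ones.

\begin{lem}\label{core}
Let $K\subset W$ be a compact set with nonempty interior that carries all the standard measures $\nu_\theta$. Let $N\ge1$ and $x_0\in\R^d$. Let a square matrix $M(x,w)$ and a row vector $v(x)$ be holomorphic near $\{x_0\}\times K^N$ and near $x_0$, respectively. Suppose that for real $x$ near $x_0$:
\begin{itemize}
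\item $v(x)$ and $M(x,w)$, $w\in K^N$, have strictly positive entries;
\item for every $\theta$, the matrix $\int M(x,w)\,d\nu_\theta^{\otimes N}(w)$ is stochastic with stationary vector $v(x)$.
\end{itemize}
Put
$$
P_n=v(x)M(x,w_1)\cdots M(x,w_n)\one,\qquad G_n(x,\theta)=-\int P_n\log P_n\,d\nu_\theta^{\otimes nN}.
$$
Then $G=\lim G_n/n$ exists for real $x$ near $x_0$, and:
\begin{enumerate}
\item $G(\cdot,\theta)$ extends to a polydisc about $x_0$, with radius and bound independent of $\theta$;
\item if (M) holds, $G$ is analytic around $(x_0,\theta_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M_k=M(x,w_k)$, $P_0=1$ and $R_n=P_n/P_{n-1}$. By compactness there is $a>0$ such that all entries of $v$ and $M$ lie in $[a,1/a]$ for real $x$ near $x_0$ and $w\in K^N$.

\emph{Real parameters.} Integrating $P_{n+1}$ over $w_{n+1}$ gives $P_n(w_1,\dots,w_n)$, and integrating it over $w_1$ gives $P_n(w_2,\dots,w_{n+1})$. In particular $P_n\,d\nu_\theta^{\otimes nN}$ is a probability measure. It follows that
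$$
\Delta_n:=G_n-G_{n-1}=-\int P_n\log R_n\,d\nu_\theta^{\otimes nN}
$$
and
$$
\Delta_{n+1}-\Delta_n=-\int P_{n+1}\log\frac{yM_{n+1}\one/y\one}{y'M_{n+1}\one/y'\one}\,d\nu_\theta^{\otimes(n+1)N},
$$
where $y=vM_1\cdots M_n$ and $y'=vM_2\cdots M_n$. The logarithm is at most the Hilbert distance $\max_{i,j}\log(y_iy'_j/y_jy'_i)$ in modulus. By Birkhoff's theorem~\cite{se81}, a matrix with entries in $[a,1/a]$ contracts this distance by a factor $\rho=\rho(a)<1$. Hence
\begin{equation}\label{real}
|\Delta_{n+1}-\Delta_n|\le C\rho^n
\end{equation}
uniformly in real $x$ near $x_0$ and in $\theta$. So $G$ exists and equals $\Delta_1+\sum_{n\ge1}(\Delta_{n+1}-\Delta_n)$.

\emph{Complex parameters.} We use Rugh's cone~\cite{ru10}
$$
\Gamma=\{y\ne0:\ \Re(y_i\overline{y_j})\ge0\text{ for all }i,j\}.
$$
Let $y\in\Gamma$ and let $A$ be a real matrix with entries in $[a,1/a]$. Expanding the products and keeping only the terms $|y_i|^2$ gives
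$$
|y\one|^2\ge\|y\|^2,\qquad \Re\big((yA)_j\overline{(yA)_k}\big)\ge a^2\|y\|^2,\qquad \Re\big((yA\one)\overline{y\one}\big)\ge a\|y\|^2 .
$$
The last two inequalities persist, with the constants halved, under a sufficiently small complex perturbation of $A$, uniformly in $y$ and $A$. For such perturbed matrices, $yA\in\Gamma$, and $yA\one/y\one$ lies in a fixed compact subset of the open right half-plane.

Choose $r>0$ and a complex neighborhood $U$ of $K$ so that, for $x\in\C_{x_0}(r)$ and $w\in U^N$, we have $v(x)\in\Gamma$ and $M(x,w)$ is such a perturbed matrix. By induction, every $R_n$ takes values in that compact set. So $P_n\log R_n$ is holomorphic on $\C_{x_0}(r)\times U^{nN}$, with modulus at most $C^{n+1}$.

For each real $\theta$, integration shows that $\Delta_n(\cdot,\theta)$ extends to $\C_{x_0}(r)$ with modulus at most $C^{n+1}l^{nN}$. By (\ref{real}) and Lemma~\ref{two}, the series for $G$ converges geometrically on a smaller polydisc, uniformly in $\theta$. This proves Part 1. Under (M), Lemma~\ref{tensor} extends $\Delta_n$ to a polydisc about $(x_0,\theta_0)$ independent of $n$, with a bound exponential in $n$. The same argument in the variables $(x,\theta)$ proves Part 2.
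\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $D(u)$ be the diagonal matrix with diagonal $u$. The density of $Z_1^n$ is $\prod_kS^\theta(z_k)$ times the value, at $w_k=u^\theta(z_k)$, of
$$
P_n=\pi\,\Pi D(w_1)\cdots\Pi D(w_n)\one .
$$
Fix a strictly positive $\Pi_0$. Put $E=(1-\eps)I+\eps\one\one^{T}/l$, with $\eps>0$ so small that $E^{-1}\Pi$ is strictly positive for $\Pi$ near $\Pi_0$. Set
$$
M(\Pi,w)=E^{-1}\Pi D(w)E,\qquad v=\pi E .
$$
Then $M$ is strictly positive for all $w\in W$. Since $E\one=\one$, we have $P_n=vM_1\cdots M_n\one$. Also $\int M\,d\nu_\theta=E^{-1}\Pi E$ is stochastic with stationary vector $v$. So Lemma~\ref{core} applies with $K=W$ and $N=1$, and
\begin{equation}\label{split}
H(\Pi,\theta)=G(\Pi,\theta)+\sum_j\pi_jb_j(\theta).
\end{equation}

Part 2 of Lemma~\ref{core} now gives (e)$\Rightarrow$(a). The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. So is (a)$\Rightarrow$(d), because $h(p,\theta)=H(\one p,\theta)$.

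Assume (c). The matrices whose stationary vector lies in a given proper subspace of $\R^l$ form a nowhere dense set. So the set in (c) contains $l$ matrices with linearly independent stationary vectors. For each of them, both $H$ and $G$ are bounded for $\theta$ near $\theta_0$. By (\ref{split}), the $b_j$ are bounded after shrinking $\Omega$. By Part 1 of Lemma~\ref{core}, $H$ then satisfies the hypothesis of Lemma~\ref{spread}, and (a) follows.

Assume (d). The same argument, applied to the matrices $\one p$, shows that $h$ is analytic around $(p,\theta_0)$ for every strictly positive probability vector $p$. Define $h$ by (\ref{h}) on all of $(0,\infty)^l$. For $t>0$ we have $h(tp,\theta)=t\,h(p,\theta)-t\log t\sum_jp_j$, so $h$ is analytic around $p=(1,\dots,1)$, $\theta=\theta_0$. Moreover,
$$
h(p,\theta)=\sum_jp_jb_j(\theta)-\int(p\cdot u)\log(p\cdot u)\,d\nu_\theta(u).
$$
At $p=(1,\dots,1)$ we have $p\cdot u=1$ on $W$, and differentiation gives
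$$
\partial_{p_j}h=b_j-1,\qquad \partial_p^\alpha h=(-1)^{|\alpha|-1}(|\alpha|-2)!\int u^\alpha d\nu_\theta\quad(|\alpha|\ge2).
$$
The moments of order $0$ and $1$ are constant. Since $\alpha!\le|\alpha|^2(|\alpha|-2)!$ for $|\alpha|\ge2$, Cauchy's estimates give (e).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The integrals $\int(u^\theta)^\alpha S^\theta dz$ and $\int q_j^\theta\log S^\theta dz$ have dominated holomorphic integrands on $\C_{\theta_0}(r)$. The first is bounded by $C^{|\alpha|}\int\sup_\theta|S^\theta|\,dz$. So (e) holds.
\end{proof}

\section{Proof of Theorem~\ref{Gauss}}\label{s4}

The following lemma, in the spirit of Holmgren's uniqueness theorem, says that under (M) mass cannot appear in a new region more slowly than every power of the parameter.

\begin{lem}\label{flat}
For real $t$ near $0$, let $\nu_t$ be positive measures on $W$, of mass at most $l$, satisfying (M) at $0$. Let $\psi$ be a real polynomial such that $\nu_t(\psi>0)=O(|t|^N)$ for every $N$. Then for each $0<\eta\le1$, we have $\nu_t(\psi>\eta)=0$ for all sufficiently small $|t|$.
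\end{lem}

\begin{proof}
Put $F(\lambda,t)=\int e^{\lambda\psi}d\nu_t$. By (M) and the exponential series, $F$ is holomorphic on $\C\times\{|t|<r\}$, with $|F|\le Ce^{C|\lambda|}$. We take $C\ge\max(l,\sup_W|\psi|)$. Write $F=\sum_kF_k(\lambda)t^k$; each $F_k$ is entire of exponential type. Since $\nu_0(\psi>0)=0$, we have $F_0(\lambda)\le l$ for $\lambda>0$. Fix $k\ge1$.

If $\lambda$ is purely imaginary, then $|F|\le C$ for real $t$. Part 1 of Lemma~\ref{two}, with exponent $k/(k+|\lambda|)$, gives $|F|\le Ce^{Ck}$ for $|t|<r/(4(1+|\lambda|/k))$. By Cauchy's estimate,
\begin{equation}\label{PL}
|F_k(\lambda)|\le C_1^k\,|1+\lambda/k|^k,
\end{equation}
with $C_1$ independent of $k$ and $\lambda$.

If $\lambda>0$, fix $N>k$. For small real $t$ we have $0\le F\le l+C_N|t|^Ne^{C\lambda}$. Also $F$ differs from $\sum_{j<N}F_jt^j$ by at most $C_N|t|^Ne^{C\lambda}$. This polynomial is therefore bounded, uniformly in $\lambda$, on an interval $|t|\le c_Ne^{-C\lambda/N}$. Hence $|F_k(\lambda)|\le C_N'e^{Ck\lambda/N}$. As $N$ is arbitrary, $\limsup_{\lambda\to+\infty}\lambda^{-1}\log|F_k(\lambda)|\le0$.

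Thus $F_k(\lambda)/(1+\lambda/k)^k$ has exponential type in the right half-plane, is bounded by $C_1^k$ on the imaginary axis, and grows subexponentially along the positive axis. By the Phragm\'en--Lindel\"of theorem~\cite[Theorem 6.2.4]{bo54}, it is bounded by $C_1^k$ throughout the half-plane. So (\ref{PL}) holds for $\lambda>0$.

Finally, $(1+\lambda/k)^k\le\eta^{-k}e^{\eta\lambda}$. Summing over $k$ gives $F(\lambda,t)\le l+e^{\eta\lambda}$ for all $\lambda>0$ and all real $t$ with $|t|<\min(r,\eta/(2C_1))$. Letting $\lambda\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Gauss}]
Write $q_j^\theta(z)=\exp(-a_jz^2+\beta_jz+\gamma_j)$, where $a_j=1/(2\sigma_j^2)$, $\beta_j=\mu_j/\sigma_j^2$ and $\gamma_j$ are analytic in $\theta$.

\emph{Sufficiency.} Fix $j\in J_+$ and a small polydisc about $\theta_0$. If $k\in J_+$, then $q_k=q_j$. If $k\in J\setminus J_+$, then $a_k=a_j$ and $\Re(\beta_j-\beta_k)\ge c>0$. If $k\notin J$, then $\Re(a_k-a_j)\ge c>0$. Hence $S^\theta/q_j^\theta\to|J_+|$ as $z\to+\infty$, uniformly on the polydisc, and all $q_k/q_j$ are bounded for large $z$. The same holds with $J_-$ as $z\to-\infty$. On the remaining compact interval, $S^\theta/S^{\theta_0}$ is close to $1$ once the polydisc is shrunk. So
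$$
S^\theta\ne0,\qquad |q_k^\theta|\le C|S^\theta|,\qquad |S^\theta|\le Ce^{-cz^2},\qquad |\log S^\theta|\le C(1+z^2),
$$
and Corollary~\ref{cor} applies.

\emph{Necessity.} Assume (M). It is enough to prove (i) and (ii) along each line through $\theta_0$, so let $\theta=t\in\R$ and $\theta_0=0$.

\emph{Step 1: the tails are confined.} Let $u^\pm$ be the uniform probability vector on $J_\pm$, so that $u^0(z)\to u^\pm$ as $z\to\pm\infty$. Put $\eps=1/(4l)$ and $K_\pm=\{u\in W:|u-u^\pm|\le\eps\}$. The sets $J_+$ and $J_-$ are equal or disjoint, and accordingly so are $K_+$ and $K_-$. On $K_\pm$ we have $u_j\ge3/(4l)$ for $j\in J_\pm$. Set
$$
\eta=\eps^4/2,\qquad \psi(u)=|u-u^+|^2|u-u^-|^2-\eta .
$$
Then $\psi>\eta$ on $W\setminus(K_+\cup K_-)$. Choose $R$ such that $\psi(u^0(z))\le-\eta/2$ and $|u^0(z)-u^\pm|\le\eps/2$ for $\pm z\ge R$.

Let $\nu'_t$ be the image under $u^t$ of $S^tdz$ restricted to $|z|>R$. The part of $\nu_t$ coming from $|z|\le R$ satisfies (M), as in the proof of Corollary~\ref{cor}. Hence so does $\nu_t'$. For $|z|\le|t|^{-1/3}$ we have $q_k^t(z)/q_k^0(z)=1+O(|t|^{1/3})$. So for small $t\neq0$,
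$$
\nu'_t(\psi>0)\le\int_{|z|>|t|^{-1/3}}S^tdz=O\big(\exp(-c|t|^{-2/3})\big),
$$
and $\nu_0'(\psi>0)=0$. By Lemma~\ref{flat}, $\nu'_t$ is carried by $K_+\cup K_-$ for small $t$. Now $S^t>0$, the map $u^t$ is continuous in $z$, and $u^t(\pm R)\in K_\pm$. Therefore $u^t(z)\in K_\pm$ for all $\pm z\ge R$.

It follows that for small real $t$, any $j\in J_+$ and any $k$, the ratio $q_k^t/q_j^t$ is bounded on $[R,\infty)$. Thus $a_k\ge a_j$. If also $k\in J_+$, the reciprocal ratio is bounded too, which forces $a_k=a_j$ and $\beta_k=\beta_j$. The same holds for $J_-$. This proves (ii), and shows that the $a_j$ with $j\in J_+\cup J_-$ all equal one function $a(t)$.

\emph{Step 2: the intermediate means.} It remains to show that $a_k=a$ for $k\in J\setminus(J_+\cup J_-)$. If such a $k$ exists, $K_+$ and $K_-$ are disjoint. Fix $j\in J_+$. Let $\varphi_n=u_j(u_k/u_j)^n$ near $K_+$ and $\varphi_n=0$ near $K_-$. These functions are bounded and holomorphic on one complex neighborhood of $K_+\cup K_-$. By Lemma~\ref{tensor}, the functions
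$$
g_n(t)=\int\varphi_n\,d\nu'_t=\int_R^\infty q_j^t\,(q_k^t/q_j^t)^n\,dz
$$
extend to a disc $|t|<r$ independent of $n$. Shrink the disc so that all $a_i,\beta_i,\gamma_i$ are holomorphic on it and $a\neq0$.

The integrand is $\exp(-A_nz^2+B_nz+C_n)$, where $A_n=a+n(a_k-a)$, and $B_n,C_n$ are holomorphic on the disc. For real $t$ we have $A_n>0$, and completing the square gives
$$
\frac12\sqrt{\frac{\pi}{A_n}}=g_n\,e^{-C_n-B_n^2/(4A_n)}+\int_0^{R-B_n/(2A_n)}e^{-A_ny^2}dy .
$$
The right side is single-valued and holomorphic on the disc minus the zeros of $A_n$. By the identity theorem its square is $\pi/(4A_n)$ there. So every zero of $A_n$ in the disc has even order.

Suppose that $f=(a_k-a)/a$ is not identically zero. Since $f(0)=0$, for large $n$ the equation $f(t)=-1/n$ has a complex root $t_n\ne0$, with $t_n\to0$. The zeros of $f'$ are isolated, so $t_n$ is a simple zero of $A_n=a(1+nf)$ for large $n$. This contradiction proves (i).
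\end{proof}

\section{Proof of Theorem~\ref{zeros}}\label{s5}

We begin with the four-state chain. It carries a hidden sign, which is kept when letter $1$ is sent and drawn afresh when letter $2$ is sent. The singularity comes from rare long stretches of output that almost exclude letter $2$. A similar mechanism produces Griffiths' singularities in diluted Ising models~\cite{gr69} and the finite-alphabet examples of~\cite{hm06}.

For small $s$, let $\lambda$ be the root near $1$ of $(\lambda-1)(2\lambda-1)=s^2$, and put $\kappa=2s/(2\lambda-1)$. Then
\begin{equation}\label{lk}
2\lambda=2+s\kappa,\qquad 2\lambda\kappa=2s+\kappa .
\end{equation}
The states are the pairs $(y,\omega)\in\{1,2\}\times\{-1,1\}$, and the label of $(y,\omega)$ is $y$. Under $\Pi^s$, the state $(y,\omega)$ moves
$$
\text{to }(1,\omega)\text{ with probability }\frac{1+s\omega}{2\lambda},\qquad
\text{to }(2,\omega')\text{ with probability }\frac{(1+s\omega)(1+\kappa\omega')}{4\lambda(1+\kappa\omega)},
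$$
and never to $(1,-\omega)$. The rows sum to $1$ by (\ref{lk}), and $(\Pi^s)^2$ is strictly positive. Fix $0<r_0<1$ such that $\lambda$, $\log\lambda$, $\kappa$, $1/(2\lambda-1)$, $\Pi^s$ and its stationary vector are holomorphic for $|s|<r_0$, with $|\kappa|<1$.

\begin{lem}\label{four}
Fix a channel, and let $H(s)$ be the entropy rate of its output for the input $\Pi^s$. If $H(s)$ extends to the disc $|s|<r$, where $r\le r_0$, then $q_1\le r^{-2}q_2$ a.e.
\end{lem}

\begin{proof}
We show that a function closely related to $H$ has an expansion in $x=-s^2$ with nonnegative coefficients, and we bound these coefficients from below. Let $0<s<r$, and put $\bar q=(q_1+q_2)/2$ and $\tau=q_1/(q_1+q_2)$.

\emph{Step 1: the filter.} Suppose that, given the outputs so far, the current sign has law
$$
\frac{(1+m\omega)(1+\kappa\omega)}{2(1+\kappa m)},\qquad m\in[-1,1].
$$
Adding the contributions of the two letters, we find that the next output and the next sign have joint density
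$$
\bar q(z)\,\frac{(1+sm)(1+m'\omega)(1+\kappa\omega)}{2\lambda(1+\kappa m)},\qquad m'=\tau(z)\,\frac{m+s}{1+sm}.
$$
So the new conditional law has parameter $m'$, and the next output has conditional density
\begin{equation}\label{pred}
\bar q(z)\,\frac{(1+sm)(1+\kappa m')}{\lambda(1+\kappa m)}.
\end{equation}

Taking $\tau=1/2$, which corresponds to no observation, and using (\ref{lk}), we see that the stationary law of the sign has $m=\kappa/2\in[0,1]$. The recursion preserves $[0,1]$. By martingale convergence, conditioning on the infinite past gives a stationary sequence $m_n\in[0,1]$ obeying the same recursion. The ratio of (\ref{pred}) to $\bar q$ is bounded above and away from $0$. Bounded convergence and stationarity therefore give
\begin{equation}\label{Hs}
H(s)=-\mathbb{E}\log\bar q(Z_1)+\log\lambda-\mathbb{E}\log(1+sm_0).
\end{equation}
The first term is a fixed linear function of the stationary vector. So $\mathbb{E}\log(1+sm_0)$ agrees on $(0,r)$ with a function holomorphic on $|s|<r$.

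\emph{Step 2: the moments.} Put $\xi=m_0/s\in[0,1/s]$, so that $1+sm_0=1-x\xi$. Define
$$
\langle f\rangle=\frac{\mathbb{E}[f/(1+\kappa m_0)]}{\mathbb{E}[1/(1+\kappa m_0)]},\qquad c_j=\langle\xi^j\rangle,\qquad t_j=\int\tau^j\,\bar q\,dz .
$$
Note that $t_0=1$, and $t_j\le t_1=1/2$ for $j\geq1$. The expectation of $(m_n/s)^j/(1+\kappa m_n)$ is the same for $n=0$ and $n=1$. Computing the latter from (\ref{pred}) gives
\begin{equation}\label{rec}
\lambda c_j=t_j\,\big\langle(1+\xi)^j(1-x\xi)^{1-j}\big\rangle .
\end{equation}
The cases $j=0,1$ give $\lambda=1-xc_1$ and $c_1=1/(2\lambda-1)$. Hence $\kappa=2sc_1$ and $c_1=1+2xc_1^2$. In particular, $c_1$ is a power series in $x$ with nonnegative coefficients and constant term $1$.

Since $x<0$ and $\lambda\ge1$, (\ref{rec}) gives $c_j\le\frac12\sum_{i\le j}\binom jic_i$ for $j\ge1$. By induction, each $c_j$ stays bounded as $s\downarrow0$. For $j\ge2$, apply Taylor's formula to $(1-x\xi)^{1-j}$. The remainder of order $N$ is $O(|x|^N\xi^N)$, uniformly in $\xi\ge0$. So for every $N\ge1$,
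$$
(1-t_j-xc_1)\,c_j=t_j\sum_{i<j}\binom jic_i+t_j\sum_{1\le k<N}\binom{j+k-2}{k}x^k\big\langle(1+\xi)^j\xi^k\big\rangle+O(|x|^N).
$$
The power series of $1/(1-t_j-xc_1)$ has nonnegative coefficients. Induction on $N$, and for fixed $N$ on $j$, now shows that $c_j$ is a polynomial in $x$ with nonnegative coefficients, up to an error $O(|x|^N)$. Thus each $c_j$ has an asymptotic series in $x$ with nonnegative coefficients. Its constant term $c_j^0$ satisfies
\begin{equation}\label{c0}
c_0^0=1,\qquad c_j^0=t_j\sum_{i\le j}\binom jic_i^0 .
\end{equation}

\emph{Step 3: the entropy.} We have $1+\kappa m_0=1-2xc_1\xi$. Therefore
\begin{align*}
\Phi&:=(1-2xc_1^2)\,\mathbb{E}\log(1+sm_0)+xc_1=\big\langle(1-2xc_1\xi)\log(1-x\xi)\big\rangle+xc_1\\
&\phantom{:}=\sum_{2\le j<N}x^jc_j\Big(\frac{2c_1}{j-1}-\frac1j\Big)+O(|x|^N)
\end{align*}
for every $N$. The series of the last bracket has nonnegative coefficients and constant term at least $1/j$. So for $j\ge2$, the coefficient of $x^j$ in the asymptotic series of $\Phi$ is at least $c_j^0/j$. By Step 1, $\Phi$ agrees on $(0,r)$ with a function holomorphic on $|s|<r$, whose Taylor series must be this asymptotic series. Hence
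$$
\limsup_{j\to\infty}\,(c_j^0)^{1/j}\le r^{-2}.
$$

Let $\tau_1,\tau_2,\dots$ be independent copies of $\tau$ under $\bar q\,dz$, and let $\tau_*$ be their essential supremum. Put $\xi_0=0$ and $\xi_n=\tau_n(1+\xi_{n-1})$. By (\ref{c0}) and induction on $n$, we have $\mathbb{E}\xi_n^j\le c_j^0$ for all $j$. Taking $j$th roots and letting $j\to\infty$ gives
$$
\tau_*+\tau_*^2+\dots+\tau_*^n=\operatorname{ess\,sup}\xi_n\le r^{-2}\qquad\text{for all }n.
$$
So $\tau_*<1$ and $\tau_*/(1-\tau_*)\le r^{-2}$, which means that $q_1\le r^{-2}q_2$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeros}]
The last assertion of the theorem follows from Lemma~\ref{four}.

Suppose that analyticity holds for every irreducible matrix and every labeling. Taking a strictly positive matrix on $\mathcal{Y}$ with the identity labeling shows that $\theta_0$ is regular. Next take $\Pi^s$, with any ordered pair of letters in place of $(1,2)$. Joint analyticity around $(\Pi^0,\theta_0)$ gives one radius $r$ such that $s\mapsto H(\Pi^s,\theta)$ extends to $|s|<r$ for all real $\theta$ near $\theta_0$. Lemma~\ref{four} then gives (\ref{comp}).

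Conversely, suppose that $\theta_0$ is regular and that (\ref{comp}) holds, with $L\ge1$. After shrinking $\Omega$, all $\nu_\theta$ are carried by
$$
K=\{u\in W:\ u_j\ge1/(2lL)\text{ for all }j\},
$$
which has nonempty interior. Let $\Pi_0$ be irreducible with period $d$. Choose a multiple $N$ of $d$ such that the diagonal block of $\Pi_0^N$ on each cyclic class is strictly positive. Let $D_\chi(u)$ be the diagonal matrix with entries $u_{\chi(i)}$, $i\in\mathcal{X}$.

For a cyclic class $c$, let $M^c$ be the $c\times c$ block of
$$
\Pi D_\chi(u^{(1)})\cdots\Pi D_\chi(u^{(N)}),\qquad (u^{(1)},\dots,u^{(N)})\in K^N,
$$
and let $v^c$ be the restriction of $d\cdot\pi$ to $c$. For $\Pi$ with the zero pattern of $\Pi_0$, the matrix $M^c$ is strictly positive. Its integral against $\nu_\theta^{\otimes N}$ is the corresponding block of $\Pi^N$, which is stochastic with stationary vector $v^c$. So Lemma~\ref{core} applies and gives a function $G^c$ that is analytic around $(\Pi_0,\theta_0)$.

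Conditioning on the cyclic class of $Y_0$ changes $H(Z_1^{nN})$ by at most $\log d$. Hence, as in (\ref{split}),
$$
H(\Pi,\theta)=\frac1{dN}\sum_cG^c(\Pi,\theta)+\sum_{i\in\mathcal{X}}\pi_i\,b_{\chi(i)}(\theta),
$$
and every term on the right is analytic around $(\Pi_0,\theta_0)$.
\end{proof}

\end{document}
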